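\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hC}{\hat{\mathcal{C}}}
\newcommand{\hH}{\hat{\mathcal{H}}}
\newcommand{\hS}{\hat{\mathcal{S}}}

\begin{document}

\title[Wave Operators on a Weyl Chamber]
{Wave Operators on a Weyl Chamber without Stationary Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of van Diejen's formulas for the wave operators and
the scattering operator of the discrete pseudo Laplacians associated with a
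crystallographic root system. The plane wave asymptotics of the
eigenfunctions, which the original proof imports from earlier work, is
derived from the sign of a single inner product. The stationary phase
analysis is replaced by the convergence in law of the velocity of a free
wave packet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

In many integrable particle systems the scattering matrix is a product of
two-particle contributions. Ruijsenaars \cite{rui} traced this phenomenon,
for a large class of lattice models, to the factorization of the weight
function of a family of multivariate orthogonal polynomials. Van Diejen
\cite{die:scattering} extended the theory from type $A$ to all
crystallographic root systems. His main result
\cite[Theorem 4.2 and Corollary 4.3]{die:scattering} gives the wave
operators and the scattering operator in closed form. It covers the lattice
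Ruijsenaars--Schneider models attached to the Macdonald and Koornwinder
polynomials, and it has since been applied to other systems, such as
difference Toda chains \cite{die-ems}. In rank one, wave operators are now
known to exist under much weaker hypotheses \cite{den-you}. For general root
systems we know of no proof other than the original one.

That proof has two parts. The first is the plane wave asymptotics of the
eigenfunctions, taken from \cite{rui,die:asymptotic,die:asymptotics}. It
combines a biorthogonality relation, a combinatorial analysis of Weyl orbits
showing that a Taylor truncation is triangular, and estimates for norms and
leading coefficients. The second part compares four wave packets (free,
classical, asymptotic and interacting). For this the packets are taken
smooth and localized in one component of a regular sector, and their
differences are controlled by a stationary phase estimate.

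The purpose of this paper is to prove the same theorem, in the same
generality, by a shorter argument that includes both parts.

For the first part, we truncate the Fourier series of the $c$-function by
keeping the terms that produce dominant weights. Triangularity then holds by
definition. The eigenfunction, its asymptotic form and the truncation are
the vertices of a triangle whose angle at the eigenfunction is at least
$\pi/2$. So the error of the asymptotics is at most the error of the
truncation, and no further estimate is required.

For the second part, we lift the state from the Weyl alcove to the subset
of the torus on which the group velocity points into the dominant chamber.
The difference between the two dynamics is then a single bounded operator
applied to a single free wave packet. This operator is small deep in the
chamber, and L\'evy's continuity theorem shows that the packet travels
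there. The argument applies directly to every square-integrable state.

Several ingredients are not new. Polynomial approximation of the
$c$-function goes back to Bernstein and Szeg\H{o} \cite{sze}. The
biorthogonality relation \eqref{biorth} and its use together with a
truncation come from \cite{rui,die:asymptotic,die:asymptotics}; in
particular, the inner products in \eqref{three} have counterparts in
\cite[Section 5]{die:asymptotics}. Splitting the lattice into a classically
allowed region and its complement is also the strategy of
\cite{rui,die:scattering}. Lemma \ref{velocity:lem} is a standard fact about
asymptotic velocities; see \cite{der-ger} for their role in scattering
theory and \cite{gri-jan-scu} for a lattice version. Our contribution is the
choice of the truncation, the inequality \eqref{obtuse}, and the reduction
of the dynamics to Proposition \ref{K:prp}. Apart from elementary Fourier
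analysis, the proof uses only three textbook facts on root systems and
L\'evy's theorem, all stated below.

Section \ref{sec2} recalls the orthogonal polynomials. Section \ref{sec3}
establishes their plane wave asymptotics and states the scattering theorem,
which is proved in Section \ref{sec4}.

It may help to see the two steps for the root system $BC_1$. Here the alcove
is $(0,\pi)$ and there is one $c$-function $\hat c(z)=\sum_{n\geq0}c_nz^n$.
The first step bounds the $L^2$-distance from the $\ell$th eigenfunction to
its asymptotic form by a constant times $(\sum_{n>\ell}|c_n|^2)^{1/2}$. For
the energy $2\cos\xi$, the velocity $-2\sin\xi$ is positive on $(-\pi,0)$.
In the second step we therefore extend a state to an odd function, and keep
its restriction to $(-\pi,0)$ when $t\to+\infty$ and to $(0,\pi)$ when
$t\to-\infty$. The phase of $\hat c(e^{-i\xi})$ is thus evaluated at $-\xi$
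in one case and at $\xi$ in the other. The quotient of the two values is the
scattering matrix $\hat c(e^{i\xi})/\hat c(e^{-i\xi})$.

\section{Orthogonal Polynomials on the Weyl Alcove}\label{sec2}

The setting is that of \cite[Section 2]{die:scattering}.

\subsection{Root Systems}
Let $\R$ be an irreducible crystallographic root system, possibly
nonreduced, that spans an $N$-dimensional Euclidean space $\mathbf{E}$. We
denote by $\R^+$ the positive roots, by $W$ the Weyl group, by $w_0$ its
longest element, by $\Pw$ the weight lattice and by $\Pw^+$ the dominant
weights. Put $\Q^+=\text{Span}_{\mathbb{N}}(\R^+)$, and write
$\mu\leqslant\lambda$ when $\lambda-\mu\in\Q^+$. The dominant chamber and
the alcove are
\begin{align*}
\mathbf{C}^+&=\{x\in\mathbf{E}\mid\langle x,\alpha\rangle>0,\
\forall\alpha\in\R^+\},\\
\mathbf{A}&=\{\xi\in\mathbf{E}\mid0<\langle\xi,\alpha\rangle<2\pi,\
\forall\alpha\in\R^+\}.
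\end{align*}
We also set $\R_0=\{\alpha\in\R\mid2\alpha\notin\R\}$,
$\R_1=\{\alpha\in\R\mid\alpha/2\notin\R\}$ and
$\rho=\frac12\sum_{\alpha\in\R_0^+}\alpha$.

Let $\T=\mathbf{E}/2\pi\,\text{Span}_{\mathbb{Z}}\{\alpha^\vee\mid
\alpha\in\R\}$, with Haar measure $d\xi$ of total mass one. The characters
$e^x(\xi)=e^{i\langle x,\xi\rangle}$, $x\in\Pw$, form an orthonormal basis
of $L^2(\T)$. For $\lambda\in\Pw^+$ let $m_\lambda=\sum_{x\in W\lambda}e^x$,
and for a function $f$ on $\T$ let
\begin{equation*}
(Jf)(\xi)=\sum_{w\in W}(-1)^wf(w\xi),\qquad(-1)^w=\det w.
\end{equation*}
The Weyl denominator is $\delta=Je^\rho$. We use the following facts
\cite{bou,hum}. (In the nonreduced case they follow from those for $\R_0$,
which has the same $W$, $\Pw$, $\mathbf{C}^+$ and $\mathbf{A}$.)
\begin{itemize}
\item[(R1)] $\Pw\cap\mathbf{C}^+=\rho+\Pw^+$, and $wx<x$ for $x$ in this set
and $w\neq1$.
\item[(R2)] The sets $w\mathbf{A}$, $w\in W$, are disjoint in $\T$ and cover
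$\T$ up to a null set.
\item[(R3)] For $\lambda\in\Pw^+$, the Weyl character
$\delta^{-1}Je^{\rho+\lambda}$ equals $m_\lambda$ plus a linear combination
of the $m_\mu$ with $\mu<\lambda$.
\end{itemize}

Let $\hH=L^2(\mathbf{A},d\xi)$, with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. By (R2), this is the normalization of \cite{die:scattering},
and every element of $\hH$ extends uniquely to a $W$-anti-invariant function
on $\T$. We always use this extension. Again by (R2), the map
$J:L^2(\T)\to\hH$ has norm at most $|W|^{1/2}$, and
\begin{equation}\label{unfold}
(Jf,h)=\int_\T f\,\overline{h}\,d\xi\qquad(f\in L^2(\T),\ h\in\hH).
\end{equation}
Note that $J$ commutes with multiplication by $W$-invariant functions.

\subsection{The $c$-Functions}
For each root length in $\R_1$ we are given a function
$\hat c_{|\alpha|}(z)$ that is analytic and zero-free on a disc
$|z|\leq\varrho$ with $\varrho>1$, is real for real $z$, and satisfies
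$\hat c_{|\alpha|}(0)=1$. Put
\begin{equation*}
\hC(\xi)=\prod_{\alpha\in\R_1^+}
\hat c_{|\alpha|}(e^{-i\langle\alpha,\xi\rangle}),\qquad
\sigma=\hC/|\hC|.
\end{equation*}
We have $\overline{\hC(\xi)}=\hC(-\xi)$. Hence $|\hC|^2$ is a product over
all of $\R_1$, and is $W$-invariant. Since $-w_0$ permutes $\R_1^+$ and
preserves lengths, we also have
\begin{equation}\label{w0}
\sigma(w_0\xi)=\overline{\sigma(\xi)}.
\end{equation}
Multiplying out the Taylor series gives
\begin{equation}\label{fourier}
\hC=\sum_{\nu\in\Q^+}c_\nu e^{-\nu},\qquad
1/\overline{\hC}=\sum_{\nu\in\Q^+}d_\nu e^{\nu},\qquad c_0=d_0=1.
\end{equation}
The $n$th Taylor coefficient of $\hat c_{|\alpha|}$ is $O(\varrho^{-n})$, so
\begin{equation}\label{decay}
\sum_{\nu\in\Q^+}|c_\nu|\,e^{\epsilon_0|\nu|}<\infty
\quad\text{for}\quad
0<\epsilon_0<\frac{\log\varrho}{\max_{\alpha\in\R}|\alpha|}.
\end{equation}

\subsection{The Orthonormal Basis}
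Let $\preceq$ be a partial order on $\Pw^+$ that refines $\leqslant$ and for
which every set $\{\mu\mid\mu\preceq\lambda\}$ is finite. Gram--Schmidt
orthonormalization on $\mathbf{A}$, with the weight $|\delta|^2/|\hC|^2$,
produces polynomials
\begin{equation}\label{op}
P_\lambda=\sum_{\mu\preceq\lambda}a_{\lambda\mu}m_\mu,\qquad
a_{\lambda\lambda}>0.
\end{equation}
As in \cite{die:scattering}, the order is assumed to be fine enough for the
wave functions
\begin{equation*}
\Psi_\lambda=|\hC|^{-1}\delta P_\lambda,\qquad\lambda\in\Pw^+,
\end{equation*}
to form an orthonormal basis of $\hH$. (This holds whenever $\preceq$ is
linear.) For $\hC=1$ one obtains the orthonormal basis
$\Psi^{(0)}_\lambda=Je^{\rho+\lambda}$.

\section{Scattering of the Discrete Pseudo Laplacians}\label{sec3}

\subsection{Plane Wave Asymptotics}
For $\lambda\in\Pw^+$ define
\begin{equation*}
\Psi_\lambda^\infty=J(\sigma e^{\rho+\lambda}),\qquad
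\hC_\lambda=\sum_{\substack{\nu\in\Q^+\\ \lambda-\nu\in\Pw^+}}
c_\nu e^{-\nu},\qquad
m(\lambda)=\min_{\alpha\in\R^+}\langle\lambda,\alpha^\vee\rangle.
\end{equation*}
The sum defining $\hC_\lambda$ is finite. The next theorem contains
\cite[Theorem 4.1]{die:scattering}.

\begin{theorem}[Plane Wave Asymptotics]\label{plane:thm}
There are constants $M,\epsilon>0$ such that for all $\lambda\in\Pw^+$
\begin{equation}\label{plane}
\|\Psi_\lambda-\Psi_\lambda^\infty\|
\leq|W|^{1/2}\,\|1/\hC\|_\infty\,\|\hC-\hC_\lambda\|_{L^2(\T)}
\leq Me^{-\epsilon\,m(\lambda)}.
\end{equation}
\end{theorem}

\begin{proof}
Put $u_\mu=|\hC|^{-1}Je^{\rho+\mu}$ and $a=a_{\lambda\lambda}>0$. By (R3)
and \eqref{op}, the $u_\mu$ with $\mu\prec\lambda$ and the $\Psi_\mu$ with
$\mu\prec\lambda$ span the same space $V$, and
\begin{equation}\label{gs}
\Psi_\lambda\in au_\lambda+V,\qquad\Psi_\lambda\perp V,\qquad
\|\Psi_\lambda\|=1.
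\end{equation}

For $\mu\preceq\lambda$, Eq.~\eqref{unfold} and the identity
$\sigma/|\hC|=1/\overline{\hC}$ give
\begin{equation*}
(\Psi_\lambda^\infty,u_\mu)=\sum_{w\in W}(-1)^w\int_\T
\bigl(1/\overline{\hC}\bigr)\,e^{\rho+\lambda-w(\rho+\mu)}\,d\xi.
\end{equation*}
By \eqref{fourier}, the integral vanishes unless
$\rho+\lambda\leqslant w(\rho+\mu)$. By (R1), this inequality implies
$\lambda\leqslant\mu$, hence $\mu=\lambda$, and then $w=1$. In that case the
integral is $d_0=1$. Thus
\begin{equation}\label{biorth}
\Psi_\lambda^\infty\perp V,\qquad(\Psi_\lambda^\infty,u_\lambda)=1.
\end{equation}

Now consider the truncation
\begin{equation*}
\Phi=|\hC|^{-1}J(\hC_\lambda e^{\rho+\lambda})
=\sum_{\substack{\nu\in\Q^+\\ \lambda-\nu\in\Pw^+}}c_\nu u_{\lambda-\nu}
\ \in\ u_\lambda+V.
\end{equation*}
From \eqref{gs} and \eqref{biorth} we read off
\begin{equation}\label{three}
(\Psi_\lambda^\infty,\Phi)=1,\qquad
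(\Psi_\lambda^\infty,\Psi_\lambda)=a,\qquad
(\Psi_\lambda,\Phi)=a^{-1},
\end{equation}
and therefore
\begin{equation}\label{obtuse}
(\Psi_\lambda^\infty-\Psi_\lambda,\Phi-\Psi_\lambda)=2-a-a^{-1}\leq0.
\end{equation}
It follows that
\begin{equation*}
\|\Psi_\lambda^\infty-\Psi_\lambda\|^2+\|\Phi-\Psi_\lambda\|^2
\leq\|\Psi_\lambda^\infty-\Phi\|^2
=\bigl\||\hC|^{-1}J\bigl((\hC-\hC_\lambda)e^{\rho+\lambda}\bigr)\bigr\|^2,
\end{equation*}
which proves the first inequality in \eqref{plane}.

If $\lambda-\nu$ is not dominant, then
$\langle\nu,\alpha^\vee\rangle>m(\lambda)$ for some $\alpha\in\R^+$. So
$\hC-\hC_\lambda$ contains only terms with
$|\nu|>m(\lambda)/\max_\alpha|\alpha^\vee|$, and the second inequality
follows from \eqref{decay}.
\end{proof}

\subsection{Wave and Scattering Operators}
Let $\mathcal{H}=l^2(\Pw^+)$, and define the unitary maps
$\F,\F^{(0)}:\mathcal{H}\to\hH$ by
\begin{equation*}
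\F\phi=\sum_{\lambda\in\Pw^+}\phi_\lambda\overline{\Psi_\lambda},\qquad
\F^{(0)}\phi=\sum_{\lambda\in\Pw^+}\phi_\lambda
\overline{\Psi^{(0)}_\lambda}.
\end{equation*}
Let $\hat E$ be a nonconstant, real-valued, $W$-invariant trigonometric
polynomial on $\T$, acting by multiplication. The associated discrete pseudo
Laplacian and free Laplacian are
\begin{equation*}
L=\F^{-1}\hat E\F,\qquad L^{(0)}=(\F^{(0)})^{-1}\hat E\F^{(0)}.
\end{equation*}
These are the operators of \cite[Section 4.2]{die:scattering}, where
constant $\hat E$ is tacitly excluded.

Invariance gives $\nabla\hat E(w\xi)=w\nabla\hat E(\xi)$. If
$\langle\nabla\hat E,\alpha\rangle$ vanished identically for some root
$\alpha$, it would do so for the whole orbit $W\alpha$. That orbit spans
$\mathbf{E}$ by irreducibility, so $\hat E$ would be constant. As a nonzero
trigonometric polynomial vanishes only on a null set, the regular sector
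\begin{equation*}
\mathbf{A}_{\text{reg}}=\{\xi\in\mathbf{A}\mid
\langle\nabla\hat E(\xi),\alpha\rangle\neq0,\ \forall\alpha\in\R^+\}
\end{equation*}
has full measure in $\mathbf{A}$. For $\xi\in\mathbf{A}_{\text{reg}}$ let
$\hat w_\xi$ be the unique element of $W$ with
$\hat w_\xi\nabla\hat E(\xi)\in\mathbf{C}^+$. The scattering matrix $\hS_L$
is the unitary operator in $\hH$ of multiplication by
\begin{equation*}
\sigma(\hat w_\xi\xi)^2=\frac{\hC(\hat w_\xi\xi)}{\hC(-\hat w_\xi\xi)}
=\prod_{\substack{\alpha\in\R_1\\ \langle\nabla\hat E(\xi),\alpha\rangle>0}}
\frac{\hat c_{|\alpha|}(e^{-i\langle\alpha,\xi\rangle})}
{\hat c_{|\alpha|}(e^{i\langle\alpha,\xi\rangle})}.
\end{equation*}
By $\hS_L^{\pm1/2}$ we mean multiplication by
$\sigma(\hat w_\xi\xi)^{\pm1}$. This is the branch fixed by the formula for
$\Psi_\lambda^\infty$ in \cite[Section 4.1]{die:scattering}.

\begin{theorem}[Wave Operators {\cite[Theorem 4.2]{die:scattering}}]
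\label{wave:thm}
The strong limits
$\Omega_\pm=\lim_{t\to\pm\infty}e^{itL}e^{-itL^{(0)}}$ exist on
$\mathcal{H}$. They are unitary, and
\begin{equation*}
\Omega_\pm=\F^{-1}\,\hS_L^{\mp1/2}\,\F^{(0)}.
\end{equation*}
\end{theorem}

Composing the two formulas gives \cite[Corollary 4.3]{die:scattering}.

\begin{corollary}[Scattering Operator]\label{scattering:cor}
One has $\Omega_+^{-1}\Omega_-=(\F^{(0)})^{-1}\,\hS_L\,\F^{(0)}$.
\end{corollary}

\section{Asymptotic Velocity Analysis}\label{sec4}

In this section we prove Theorem \ref{wave:thm}.

\subsection{Lifting to the Torus}
Define a bounded operator $K:L^2(\T)\to\hH$ and two subsets of $\T$ by
\begin{equation*}
Kf=\F(\F^{(0)})^{-1}Jf-J(\overline{\sigma}f),\qquad
D_\pm=\{\xi\in\T\mid\pm\nabla\hat E(\xi)\in\mathbf{C}^+\}.
\end{equation*}
The map $\F(\F^{(0)})^{-1}$ sends
$Je^{-\rho-\lambda}=\overline{\Psi_\lambda^{(0)}}$ to
$\overline{\Psi_\lambda}$, so
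\begin{equation}\label{Kbasis}
Ke^{-\rho-\lambda}=\overline{\Psi_\lambda-\Psi_\lambda^\infty}
\qquad(\lambda\in\Pw^+).
\end{equation}

\begin{proposition}[Decay of the Defect]\label{K:prp}
If $f\in L^2(\T)$ vanishes outside $D_\pm$, then
$\|Ke^{-it\hat E}f\|\to0$ as $t\to\pm\infty$.
\end{proposition}

We first deduce Theorem \ref{wave:thm} from this proposition. Let
$\phi\in\mathcal{H}$, extend $\hat\phi=\F^{(0)}\phi$ anti-invariantly to
$\T$, and put $f=\mathbf{1}_{D_\pm}\hat\phi$. For
$\xi\in\mathbf{A}_{\text{reg}}$, exactly one $w\in W$ satisfies
$w\xi\in D_\pm$. It is $\hat w_\xi$ for $D_+$ and $w_0\hat w_\xi$ for $D_-$.
So only one term survives in each alternating sum, and with \eqref{w0} we
obtain
\begin{equation*}
Jf=\hat\phi,\qquad J(\overline{\sigma}f)=\hS_L^{\mp1/2}\hat\phi.
\end{equation*}
Since $J$ commutes with $e^{-it\hat E}$, it follows that
\begin{equation}\label{identity}
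e^{itL}e^{-itL^{(0)}}\phi-\F^{-1}\hS_L^{\mp1/2}\F^{(0)}\phi
=\F^{-1}e^{it\hat E}Ke^{-it\hat E}f.
\end{equation}
By Proposition \ref{K:prp}, the right-hand side tends to zero as
$t\to\pm\infty$. The limits $\Omega_\pm$ are products of unitary maps, so
Theorem \ref{wave:thm} follows.

\subsection{The Velocity of a Free Wave Packet}
We use L\'evy's continuity theorem in the following form
\cite[Section 29]{bil}. If $\pi_n$ and $\pi$ are probability measures on
$\mathbf{E}$, and the characteristic functions of the $\pi_n$ converge
pointwise to that of $\pi$, then $\liminf_n\pi_n(B)\geq\pi(B)$ for every
open set $B$.

\begin{lemma}\label{velocity:lem}
Let $f\in L^2(\T)$ have norm one, and write
$f_t=e^{-it\hat E}f=\sum_{x\in\Pw}\gamma_t(x)e^{-x}$. For every open set
$B\subset\mathbf{E}$,
\begin{equation*}
\limsup_{|t|\to\infty}\sum_{x\in\Pw\setminus tB}|\gamma_t(x)|^2
\leq\int_{\{\nabla\hat E\notin B\}}|f|^2\,d\xi.
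\end{equation*}
\end{lemma}

\begin{proof}
Consider the probability measure that gives mass $|\gamma_t(x)|^2$ to the
point $x/t$. By Parseval's identity, its characteristic function at
$y\in\mathbf{E}$ is
\begin{equation*}
\int_\T f_t(\xi-y/t)\overline{f_t(\xi)}\,d\xi
=\int_\T e^{it(\hat E(\xi)-\hat E(\xi-y/t))}
f(\xi-y/t)\overline{f(\xi)}\,d\xi.
\end{equation*}
As $|t|\to\infty$, the exponential tends uniformly to
$e^{i\langle y,\nabla\hat E\rangle}$, and $f(\cdot-y/t)\to f$ in $L^2(\T)$.
The limit is thus $\int_\T e^{i\langle y,\nabla\hat E\rangle}|f|^2d\xi$,
which is the characteristic function of the image of $|f|^2d\xi$ under
$\nabla\hat E$. Apply L\'evy's theorem along any sequence $|t_n|\to\infty$
and pass to complements.
\end{proof}

\subsection{Proof of Proposition \ref{K:prp}}
We may assume that $f$ has norm one. The bounded open sets
\begin{equation*}
B_r=\{v\in\mathbf{E}\mid|v|<r,\
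\pm\langle v,\alpha^\vee\rangle>1/r,\ \forall\alpha\in\R^+\}
\end{equation*}
increase to $\pm\mathbf{C}^+$ as $r\to\infty$. Fix $r$ and let $\pm t>0$.
Splitting the Fourier series of $f_t$ at $tB_r$, and applying the
Cauchy--Schwarz inequality to the first part, we get
\begin{equation}\label{split}
\|Kf_t\|\leq\Bigl(\sum_{x\in\Pw\cap tB_r}\|Ke^{-x}\|^2\Bigr)^{1/2}
+\|K\|\Bigl(\sum_{x\in\Pw\setminus tB_r}|\gamma_t(x)|^2\Bigr)^{1/2}.
\end{equation}
The first sum has $O(|t|^N)$ terms. By (R1), each $x$ in it has the form
$\rho+\lambda$ with $\lambda\in\Pw^+$, and
$m(\lambda)\geq|t|/r-\max_\alpha\langle\rho,\alpha^\vee\rangle$. By
\eqref{Kbasis} and Theorem \ref{plane:thm}, this sum is
$O(|t|^Ne^{-2\epsilon|t|/r})$. Lemma \ref{velocity:lem} now gives
\begin{equation*}
\limsup_{t\to\pm\infty}\|Kf_t\|
\leq\|K\|\Bigl(\int_{\{\nabla\hat E\notin B_r\}}|f|^2\,d\xi\Bigr)^{1/2}.
\end{equation*}
Since $f$ vanishes outside $D_\pm$, the right-hand side tends to zero as
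$r\to\infty$. \qed

\medskip
This completes the proof of Theorem \ref{wave:thm}. The two notes below are
not needed for it.

\begin{note}
{\em i.} For $\hat\phi\in C_0^\infty(\mathbf{A}_{\text{reg}})$, the
convergence in Theorem \ref{wave:thm} is faster than any power of $1/|t|$
\cite[Proposition 5.1]{die:scattering}. This refinement can be read off from
\eqref{identity} and \eqref{split} if one admits the stationary phase
estimate. Indeed, $f$ is then smooth with compact support in $D_\pm$, so
$\nabla\hat E(\operatorname{supp}f)\subset B_r$ for some $r$. The estimate
\cite[Corollary to Theorem XI.14]{ree-sim} states that, for every $k$, one
has $\gamma_t(x)=O((1+|x|+|t|)^{-k})$ uniformly in $x\notin tB_r$. Both
terms in \eqref{split} are therefore $O(|t|^{-\kappa})$ for every
$\kappa>0$.
\end{note}

\begin{note}
{\em ii.} Analyticity beyond the unit circle can be dropped. Suppose that
the $\hat c_{|\alpha|}$ are analytic in $|z|<1$, are continuous and
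zero-free on $|z|\leq1$, satisfy the same reality and normalization
conditions, and are such that
\begin{equation*}
\sum_{\nu\in\Q^+}|\nu|^N|c_\nu|^2<\infty.
\end{equation*}
Then $\hat c_{|\alpha|}^{\pm1}$ are uniform limits of polynomials with
constant term $1$. Hence \eqref{fourier} holds in $L^2(\T)$, and the first
inequality in \eqref{plane} keeps its proof. The first sum in \eqref{split}
is now $O(|t|^N\sum_{|\nu|>b|t|}|c_\nu|^2)$ for some $b=b(r)>0$, which still
tends to zero. So Theorem \ref{wave:thm} and Corollary \ref{scattering:cor}
remain valid for such $c$-functions.
\end{note}

\end{document}
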